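\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\mm}{\mathcal M}
\newcommand{\Cb}{\mathcal C_b^\infty}
\newcommand{\Co}{\mathcal C_0^\infty}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title{Smoothing and decay for the Fokker-Planck equation\\
in a confining potential: a proof by Duhamel's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract}: We give a short proof, with explicit constants, of
H\'erau's short and long time estimates for the kinetic Fokker-Planck
equation in a potential with bounded Hessian. Both follow from one linear
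identity and Duhamel's formula. No Lyapunov functional is constructed.
\end{quote}

\begin{quote}
\textbf{R\'esum\'e} : Nous red\'emontrons, avec des constantes explicites,
les estimations de r\'egularisation et de retour \`a l'\'equilibre de
H\'erau pour l'\'equation de Fokker-Planck cin\'etique. La preuve repose
sur une identit\'e lin\'eaire et sur la formule de Duhamel.
\end{quote}

\section{Introduction and results}

Let $d\geq1$ and $\gamma>0$. This note concerns the Cauchy problem in
$\R^{2d}_{x,v}$
\begin{equation}\label{FP}
\D_tf+Kf=0,\quad f|_{t=0}=f_0,\qquad
K=v\cdot\D_x-\D_xV\cdot\D_v-\gamma\,\D_v\cdot(\D_v+v),
\end{equation}
which describes particles subject to a potential $V$, to friction and to
noise. Our purpose is to give a simpler proof of the main result of H\'erau
\cite{Her}, his Theorem 1.2, together with the short time bounds of his
Theorem 1.1. We keep his assumption on the potential:
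\[
\textrm{(H1)}\qquad e^{-V}\in\mathcal S(\R^d),\qquad V\geq0,\qquad
V''\in W^{\infty,\infty}.
\]
The equilibrium $\mm$ is the probability density proportional to
$e^{-(|v|^2/2+V(x))}$, and $B^2=L^2(\mm^{-1}dxdv)$. Writing $|V''(x)|$ for
the operator norm of the Hessian, we set
\begin{gather*}
m=\sup_x|V''(x)|,\qquad R=6+2\gamma+m,\qquad A=4R^2,\\
C_+=R/\sqrt\gamma,\qquad C_-=3C_++2\sqrt{d(1+m)}.
\end{gather*}

\begin{thm}\label{short}
Assume {\rm(H1)}. For all $f_0\in B^2$, all $t>0$ and either sign,
\begin{itemize}
\item[i)] $\norm{(\pm\D_v+v)e^{-tK}f_0}_{B^2}
\leq C_\pm(1+t^{-1/2})\norm{f_0}_{B^2}$,
\item[ii)] $\norm{(\pm\D_x+\D_xV)e^{-tK}f_0}_{B^2}
\leq C_\pm(1+t^{-3/2})\norm{f_0}_{B^2}$.
\end{itemize}
\end{thm}

Decay requires a spectral gap for the Witten Laplacian
$\Lambda^2=-\gamma\D_v\cdot(\D_v+v)-\gamma\D_x\cdot(\D_x+\D_xV)$, whose
kernel in $B^2$ is spanned by $\mm$:
\[
\textrm{(H2)}\qquad \Lambda^2\geq\alpha>0\ \textrm{ on the orthogonal
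complement of $\mm$ in $B^2$}.
\]

\begin{thm}\label{long}
Assume {\rm(H1)} and {\rm(H2)}. Let $f_0\in B^2$ with $\int f_0\,dxdv=1$,
and let $f(t)=e^{-tK}f_0$. For all $t>0$ and either sign,
\begin{itemize}
\item[i)] $\norm{f(t)-\mm}_{B^2}\leq1.01\,e^{-\alpha t/A}
\norm{f_0-\mm}_{B^2}$,
\item[ii)] $\norm{(\pm\D_v+v)(f(t)-\mm)}_{B^2}
\leq3C_\pm(1+t^{-1/2})e^{-\alpha t/A}\norm{f_0-\mm}_{B^2}$,
\item[iii)] $\norm{(\pm\D_x+\D_xV)(f(t)-\mm)}_{B^2}
\leq3C_\pm(1+t^{-3/2})e^{-\alpha t/A}\norm{f_0-\mm}_{B^2}$.
\end{itemize}
\end{thm}

Here $\norm{f_0-\mm}_{B^2}\leq\norm{f_0}_{B^2}$. With the sign $+$, the term
$\mm$ drops out of the left sides of ii) and iii). The constants $A$ and
$C_+$ are independent of $d$, and the prefactor in i) is $3$ in \cite{Her}.

\begin{rem}
In the arXiv version of \cite{Her}, items ii) and iii) of Theorem 1.2 are
printed with the sign $-$ and with $f(t)$ in place of $f(t)-\mm$. This is a
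slip: for $f_0=\mm$ one has $\norm{(-\D_v+v)f(t)}_{B^2}=2\sqrt d$ at all
times. The statement proved there (Proposition 4.5) has the sign $+$.
Theorem \ref{long} covers both ways of correcting the formula. The same
example shows that $C_-$ has to depend on $d$.
\end{rem}

The idea is as follows. If $h=f/\mm$ and $p$ is any function of time, then
$p\nabla_xh+p'\nabla_vh$ solves the same equation as $h$, with a source
involving only $\nabla_vh$. This is exactly the quantity that the energy
identity controls. Duhamel's formula therefore bounds the full gradient at
time $t$ by the energy lost before time $t$. Read as an upper bound on the
gradient, this is Theorem \ref{short}. Read as a lower bound on the loss,
it gives Theorem \ref{long}.

\medskip
Concerning earlier proofs, H\'erau obtains the short time bounds from a
quadratic Lyapunov functional with weights $t,t^2,t^3$, and the decay from a
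separate argument based on operator estimates of \cite{HN}. Functionals of
this kind are central to Villani's work \cite{Vil,Vil26}. Their shortest
treatment known to us is that of Monmarch\'e \cite{Mon19,Mon25}, where one
differentiates a time dependent quadratic form in $\nabla h$ and tunes a
small parameter to make a block matrix negative. The $L^2$ methods of
\cite{DMS,FLL} and \cite{AAMN} obtain the decay through an auxiliary
elliptic problem or a space-time Poincar\'e inequality, and the derivative
bounds then need another argument. Pointwise estimates by the maximum
principle can be found in \cite{PR}.

The work closest to ours is that of Guillin and Wang \cite{GW}, which
follows Zhang \cite{Zha}. They prove a Bismut formula by coupling and
Girsanov's theorem. Our identity \eqref{key} is an analytic counterpart of
their coupling, and our two cubic polynomials are theirs up to time
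reversal. Proposition \ref{rev} below also follows, with other constants,
from their Corollary 3.2. It is an integrated reverse Poincar\'e
inequality; see \cite{BGM} for such inequalities in the case of Kolmogorov
operators. Vector fields $p\,\D_x+p'\D_v$, with $p$ a power of $t$, were
used by Cao, Li and Xu \cite{CLX} in energy estimates for the Landau
equation, because their commutator with free transport contains no
$x$-derivative. Comparing the norm with the dissipation over a time window
is the strategy of \cite{AAMN}.

What we add is the direct passage from these vector fields to both theorems.
In contrast with the Lyapunov method, the computation is linear in $h$, no
term has to be absorbed, and no parameter has to be tuned. In contrast with
\cite{GW}, there is no change of measure and no stochastic integral to
estimate. We use no result of \cite{Her} and no hypoelliptic regularity
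theorem.

\medskip
Section 2 fixes the setting and justifies the computations. The main
argument and the proof of Theorem \ref{short} are in Section 3, and Theorem
\ref{long} is proved in Section 4. Section 5 records the dual bounds needed
in applications.

\section{Functional analysis}

Let $d\mu=\mm\,dxdv$, and let $\norm{\cdot}$ be the norm of $L^2(\mu)$, for
scalar or vector valued functions. Since $K$ is real, we may take all
functions real. The map $h\mapsto\mm h$ is an isometry from $L^2(\mu)$ onto
$B^2$, and $K(\mm h)=\mm Lh$ with
\[
L=v\cdot\nabla_x-\nabla V\cdot\nabla_v+\gamma\,v\cdot\nabla_v
-\gamma\Delta_v .
\]
We compute in the dense subspace $\Cb$ of smooth functions which are bounded
together with each of their derivatives. As $\mm\in\mathcal S$ and the
coefficients of $L$ grow at most linearly, we may integrate by parts and get
\begin{equation}\label{ipp}
\int Lg\,d\mu=0,\qquad \int g\,Lg\,d\mu=\gamma\norm{\nabla_vg}^2,
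\qquad g\in\Cb .
\end{equation}
As in \cite{Her}, the operators $K$ and $L$ are closed from $\Co$. The next
lemma is standard (see \cite{HelN} for the generation of the semigroup). It
serves only to legitimate differentiation.

\begin{lem}\label{reg}
The operator $-L$ generates a contraction semigroup on $L^2(\mu)$, and its
domain contains $\Cb$. If $h_0\in\Cb$, then $h(t)=e^{-tL}h_0$ stays in
$\Cb$, and all its derivatives in $(x,v)$ belong to
$\mathcal C^1([0,\infty);L^2(\mu))$. Moreover $\int h(t)\,d\mu$ is constant
and
\begin{equation}\label{energy}
2\gamma\int_0^t\norm{\nabla_vh(s)}^2ds=\norm{h_0}^2-\norm{h(t)}^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $Z_t(z)=(x_t,v_t)$ be the solution, starting from $z\in\R^{2d}$, of
\[
dx_t=-v_t\,dt,\qquad dv_t=(\nabla V(x_t)-\gamma v_t)\,dt+\sqrt{2\gamma}\,dW_t,
\]
where $W$ is a Brownian motion. Put $h(t,z)=P_th_0(z)=\mathbb E\,h_0(Z_t(z))$.
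The noise is additive, and the drift has bounded derivatives of every order
$\geq1$. By Gronwall's lemma, applied path by path, each $z$-derivative of
$Z_t$ is bounded by a deterministic constant, locally uniformly in $t$. So
$h$ and its $z$-derivatives are continuous and bounded on each
$[0,T]\times\R^{2d}$, and $h$ solves Kolmogorov's backward equation
$\D_th=-Lh$ \cite[Chapter 5, \S6]{Fri}. Hence
$\D_t\D_z^\beta h=-\D_z^\beta Lh$ is continuous and $O(1+|z|)$ there, and
$\D_z^\beta h$ is $\mathcal C^1$ in time with values in $L^2(\mu)$ by
dominated convergence. Conservation of the mean and \eqref{energy} now
follow from \eqref{ipp}.

Thus $P_t$ extends to a strongly continuous contraction semigroup on
$L^2(\mu)$, whose generator equals $-L$ on $\Cb$. A dense invariant subspace
of the domain is a core \cite[Proposition II.1.7]{EN}, so $\Cb$ is a core.
Finally, let $\chi\in\Co$ equal $1$ on the unit ball, $\chi_n=\chi(\cdot/n)$
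and $g\in\Cb$. The function $L(\chi_ng)-\chi_nLg$ is bounded uniformly in
$n$ and vanishes for $|z|<n$. So $\chi_ng\to g$ in graph norm, $\Co$ is a
core, and $P_t=e^{-tL}$.
\end{proof}

We now translate the operators in the theorems. Let $(\nabla,U)$ stand for
$(\nabla_v,|v|^2/2)$ or for $(\nabla_x,V)$, and let $g\in\Cb$. Then
\begin{equation}\label{dict}
(\nabla+\nabla U)(\mm g)=\mm\nabla g,\qquad
(-\nabla+\nabla U)(\mm g)=\mm\bigl(\nabla g+2(g\nabla U-\nabla g)\bigr).
\end{equation}
Expanding the square and integrating the cross term by parts gives
$\norm{g\nabla U-\nabla g}^2=\norm{\nabla g}^2+\int g^2\Delta U\,d\mu$.
Since $|\Delta U|\leq d(1+m)$, we obtain
\begin{equation}\label{minus}
\norm{(-\nabla+\nabla U)(\mm g)}_{B^2}
\leq3\norm{\nabla g}+2\sqrt{d(1+m)}\,\norm g .
\end{equation}

\section{Short time behavior}

Both theorems rest on the following inequality.

\begin{prop}\label{rev}
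Let $h_0\in\Cb$ and $h(t)=e^{-tL}h_0$. For $0<t\leq1$,
\begin{equation}\label{main}
\gamma t^3\norm{\nabla_xh(t)}^2+\gamma t\norm{\nabla_vh(t)}^2
\leq R^2\bigl(\norm{h_0}^2-\norm{h(t)}^2\bigr).
\end{equation}
\end{prop}

\begin{proof}
Differentiating $(\D_s+L)h=0$ in $x$ and in $v$, we get
\[
(\D_s+L)\nabla_xh=V''\nabla_vh,\qquad
(\D_s+L)\nabla_vh=-\nabla_xh-\gamma\nabla_vh,
\]
where $L$ acts on each component. Let $p$ be a polynomial with
$p(0)=p'(0)=0$, and put $w(s)=p(s)\nabla_xh(s)+p'(s)\nabla_vh(s)$. The two
terms $\pm p'\nabla_xh$ cancel, so that
\begin{equation}\label{key}
(\D_s+L)w=(p''-\gamma p'+pV'')\,\nabla_vh,\qquad w(0)=0 .
\end{equation}
By Lemma \ref{reg}, $w$ is $\mathcal C^1$ in time and takes its values in
the domain of $L$. Duhamel's formula and the contraction property give
\[
\norm{w(t)}\leq\int_0^t\bigl(|p''|+\gamma|p'|+m|p|\bigr)
\norm{\nabla_vh(s)}\,ds .
\]
Take $p(s)=P(s/t)$ with
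\[
P(\sigma)=3\sigma^2-2\sigma^3\qquad\textrm{or}\qquad
P(\sigma)=\sigma^3-\sigma^2 .
\]
Then $w(t)=\nabla_xh(t)$ in the first case and $w(t)=t^{-1}\nabla_vh(t)$ in
the second. In both cases $|P''|\leq6$, $|P'|\leq2$ and $|P|\leq1$ on
$[0,1]$, so $|p''|+\gamma|p'|+m|p|\leq Rt^{-2}$ on $[0,t]$. By the
Cauchy-Schwarz inequality and \eqref{energy},
\[
\gamma t^3\norm{w(t)}^2\leq\gamma R^2\int_0^t\norm{\nabla_vh(s)}^2ds
=\frac{R^2}2\bigl(\norm{h_0}^2-\norm{h(t)}^2\bigr).
\]
Adding the two cases gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
Suppose first that $h_0=f_0/\mm\in\Cb$, and let $\tau=\min(t,1)$. We apply
\eqref{main} at time $\tau$ to the datum $h(t-\tau)$, whose norm is at most
$\norm{h_0}$:
\[
\norm{\nabla_vh(t)}\leq C_+\tau^{-1/2}\norm{h_0},\qquad
\norm{\nabla_xh(t)}\leq C_+\tau^{-3/2}\norm{h_0}.
\]
As $\tau^{-k}\leq1+t^{-k}$ for $k>0$, the theorem follows from \eqref{dict}
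for the sign $+$ and from \eqref{minus} for the sign $-$. The bounds extend
to all $f_0\in B^2$ by density, because the differential operators involved,
taken in the sense of distributions, are closed.
\end{proof}

\section{Exponential time decay}

The quadratic form of $\Lambda^2$ at $\mm g$ is
$\gamma\norm{\nabla_xg}^2+\gamma\norm{\nabla_vg}^2$. Hence (H2) gives the
Poincar\'e inequality
\begin{equation}\label{poinc}
\alpha\norm{g-\textstyle\int g\,d\mu}^2
\leq\gamma\norm{\nabla_xg}^2+\gamma\norm{\nabla_vg}^2,
\end{equation}
first for $g\in\Co$ and then, by truncation, for every smooth $g$ which lies
in $L^2(\mu)$ together with its gradient. Taking $g$ to be a component of
$v$ shows that $\alpha\leq\gamma$. Since $R^2\geq(6+2\gamma)^2\geq48\gamma$,
we have $\alpha/R^2\leq1/48$.

\begin{proof}[Proof of Theorem \ref{long}]
Let $h_0\in\Cb$ have mean zero. Then so does $h(1)$, and \eqref{poinc} and
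\eqref{main} give
\[
\alpha\norm{h(1)}^2\leq R^2\bigl(\norm{h_0}^2-\norm{h(1)}^2\bigr).
\]
Since $1+\varepsilon\geq e^{\varepsilon/2}$ for $0\leq\varepsilon\leq1$, it
follows that
\[
\norm{h(1)}\leq(1+\alpha/R^2)^{-1/2}\norm{h_0}\leq e^{-\alpha/A}\norm{h_0}.
\]
We iterate this $\lfloor t\rfloor$ times and use the contraction property on
the remaining interval:
\[
\norm{h(t)}\leq e^{\alpha/A}e^{-\alpha t/A}\norm{h_0},\qquad
e^{\alpha/A}\leq e^{1/192}<1.01 .
\]
By density this holds for every $h_0\in L^2(\mu)$ of mean zero. The choice
$h_0=f_0/\mm-1$ proves i).

For ii) and iii), let $\tau=\min(t,1)$ and write
$f(t)-\mm=e^{-\tau K}(f(t-\tau)-\mm)$. We apply Theorem \ref{short} at time
$\tau$, and then i) at time $t-\tau$. This gives the stated bounds, because
$1+\tau^{-k}\leq2(1+t^{-k})$ and $2\cdot1.01\,e^{\alpha\tau/A}<3$.
\end{proof}

\section{Applications}

To treat an additional force by Duhamel's formula, one needs the derivatives
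on the right of the semigroup.

\begin{cor}\label{dual}
Assume {\rm(H1)}. For $t>0$, the operators $e^{-tK}\D_v$ and $e^{-tK}\D_x$,
defined on test vector fields, extend to bounded operators on $B^2$ with
norms at most $C_+(1+t^{-1/2})$ and $C_+(1+t^{-3/2})$ respectively. Under
{\rm(H2)}, both bounds may be multiplied by $3e^{-\alpha t/A}$. These
statements, and Theorems \ref{short} and \ref{long}, also hold for $K^*$.
\end{cor}

\begin{proof}
Let $Jf(x,v)=f(x,-v)$, an isometric involution of $B^2$. Integration by
parts on $\Co$ gives $JKJ\subset K^*$. Both operators are maximal accretive,
so they are equal. Since $J$ fixes $\mm$, commutes with $\pm\D_x+\D_xV$ and
anticommutes with $\pm\D_v+v$, the two theorems hold for $K^*$.

The operators $\D_v+v$ and $\D_x+\D_xV$ annihilate $\mm$. Applying Theorem
\ref{long} to $f_0+(1-\int f_0)\mm$, we see that under (H2) the bounds of
Theorem \ref{short} with the sign $+$ gain the factor $3e^{-\alpha t/A}$ on
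all of $B^2$. It remains to take adjoints, since the formal adjoints of
$\D_v+v$ and $\D_x+\D_xV$ in $B^2$ are $-\D_v$ and $-\D_x$.
\end{proof}

Corollary \ref{dual} and Theorem \ref{long} i) are the linear estimates that
H\'erau applies to a mollified Vlasov-Poisson-Fokker-Planck system in
\cite[Section 5]{Her}. We do not reprove that application here.

\end{document}
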